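\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Rps}{R^{\mathrm{ps}}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\title{Deformations of pseudocharacters with values in reductive groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
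Let $F$ be a $p$-adic field and $G$ a reductive group, possibly disconnected. Assume that $p$ does not divide the order of the fundamental group of the derived group of $G^0$. We prove that the universal deformation ring of any mod $p$ $G$-pseudocharacter of $\mathrm{Gal}(\bar F/F)$ is the ring of invariant functions on the corresponding scheme of representations. In particular it is reduced and flat over $\ZZ_p$. Bad primes and arbitrary residual representations are allowed. For connected $G$, we show that the assumption on $p$ is also necessary for the comparison with invariants.
\end{abstract}

\maketitle
\pagestyle{plain}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

\subsection{Background.}
Let $F$ be a finite extension of $\Qp$ with absolute Galois group $\Gamma$. Let $G$ be a possibly disconnected reductive group over a $p$-adic integer ring $\OO$, for example an $L$-group or a $C$-group, and let $H$ be its identity component. There are two natural candidates for the coarse deformation space of a mod $p$ representation $\bar\rho:\Gamma\to G(k)$.

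The first is the spectrum of the universal deformation ring $\Rps$ of the pseudocharacter of $\bar\rho$. Pseudocharacters for general $G$ were defined by V.~Lafforgue ([La18]), and $\Rps$ was constructed by Quast ([Qu23]). For $\mathrm{GL}_n$ they agree with Chenevier's determinants ([Ch14], [EM23]). This is the ring which maps to Hecke algebras, but it has no evident obstruction theory. The second is the quotient $\Spec A^H$ of an affine scheme $\Spec A$ of representations. Here Galois cohomology is available, and much is known by the work of B\"ockle--Iyengar--Pa\v{s}k\=unas ([BIP23]) for $\mathrm{GL}_n$ and of Pa\v{s}k\=unas--Quast ([PQ24]) in general.

There is a canonical map
$$\nu:\Rps\longrightarrow A^H,$$
and the problem is to decide whether it is an isomorphism. For $\mathrm{GL}_n$, Wang-Erickson ([WE18]) showed that $\nu$ induces a universal homeomorphism, and that it is an isomorphism if $\bar\rho$ is multiplicity free. For general $G$, it induces a finite universal homeomorphism by [PQ24, Proposition 7.4]. This determines the dimension of $\Rps$, and Pa\v{s}k\=unas and Quast also show that the reduced quotient of $\Rps[1/p]$ is normal. These results do not exclude nilpotents or $p$-torsion in $\Rps$. For instance, Pa\v{s}k\=unas--Tung ([PT21]) have to pass to torsion free quotients in their description of the centre of the category of mod $p$ representations of $\mathrm{GL}_2(\Qp)$. The difficulty is that taking invariants is not exact in characteristic $p$.

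In this article we solve the problem for all $F$ and all $\bar\rho$ under the assumption
\begin{equation}\tag{$*$}
p \text{ does not divide the order of the fundamental group of } H^{\mathrm{der}}.
\end{equation}
It holds at every prime if $H^{\mathrm{der}}$ is simply connected, e.g.\ for $\mathrm{GSp}_{2n}$, $\mathrm{GSpin}_n$, $G_2$, $F_4$, $E_8$ and the $L$-groups of unitary groups. We also prove that the answer is negative for every connected group which violates $(*)$.

The closest earlier result is due to Fargues--Scholze ([FS21, Theorem VIII.3.6]). For $\ell$-adic parameters with $\ell\ne p$, and under the analogue of $(*)$, they identify the excursion algebra with the ring of invariants. We use one of their results on modular representations (Theorem \ref{FS} below), and the use of a bar resolution in $\S$2 also comes from their proof. They work with a discrete finitely presented form of the Weil group, which is not available for $\ell=p$. We replace it by a presentation of $\Gamma$ by profinite words which is only valid ``at $p$''.

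\subsection{Overview.}
In $\S$2, we study the invariants of a complete intersection defined by equations with values in $H$. We compute them and show that the higher cohomology vanishes (Theorem \ref{fibre}).

In $\S$3, we construct $A$, and we show that it is a complete intersection of this kind inside a scheme of representations of a free group (Proposition \ref{ci}). The number of equations comes from Tate's Euler characteristic formula, and the dimension comes from [PQ24].

In $\S$4, we prove the main theorem (Theorem \ref{main} and Corollary \ref{cor}).

\begin{thm}
Assume $(*)$. For every $F$ and every continuous $\bar\rho:\Gamma\to G(k)$, the map $\nu:\Rps\to A^H$ is an isomorphism. The ring $\Rps$ is reduced and flat over $\OO$, and $\Rps[1/p]$ is normal. If $H$ is semisimple, then $\Rps$ and $\Rps\otimes_\OO k$ are normal domains.
\end{thm}

We then describe what happens without $(*)$ (Proposition \ref{always} and Theorem \ref{converse}).

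\begin{thm}
\begin{itemize}
\item[(1)] Let $G=H\rtimes\Delta$ with $\Delta$ a finite group, and let $p$ be arbitrary. Then $\HH^i(H,A)=0$ for $i>0$, and the formation of $A^H$ commutes with every change of the coefficient ring $\OO$.
\item[(2)] If $G$ is connected and does not satisfy $(*)$, then there is a field $F$ such that $\nu$ is not surjective for the trivial representation $\bar\rho$.
\end{itemize}
\end{thm}

We do not decide whether $\Rps$ is still flat or reduced when $(*)$ fails. At the end of $\S$4 we give an application to character varieties of surface groups over $\ZZ$.

\subsection*{Notation.}
$\OO$ is the ring of integers of a finite extension of $\Qp$, with uniformizer $\varpi$ and residue field $k$, and $\kappa$ is an algebraic closure of $k$. Tensor products without a subscript are over $\OO$.

$G$ is a smooth affine group scheme over $\OO$ whose identity component $H$ is split reductive of relative dimension $d$, and such that $G/H$ is finite. The fundamental group of $H^{\mathrm{der}}$ is the torsion subgroup of $X_*/Q^\vee$, where $X_*$ is the cocharacter lattice of a split maximal torus and $Q^\vee$ is the coroot lattice. The group $H$ acts on $G^n$ by simultaneous conjugation. An $H$-module is an $\OO[H]$-comodule, and $\HH^i(H,-)$ is rational cohomology. It commutes with filtered colimits and flat base change.

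Finite modules over a complete noetherian local ring carry the adic topology.

\section{Invariants of complete intersections.}

\subsection{Good modules.}
For a dominant weight $\lambda$, let $\nabla(\lambda)$ be the induced module over $\OO$ of highest weight $\lambda$. A good filtration is an exhaustive increasing filtration whose graded pieces are induced modules. We use the following facts (see [Ja03, II.4 and II.B]).
\begin{itemize}
\item[(a)] $\HH^i(H,\nabla(\lambda))=0$ for $i>0$ (Kempf).
\item[(b)] $\nabla(\lambda)\otimes\nabla(\lambda')$ has a good filtration (Mathieu).
\item[(c)] The $H\times H$-module $\OO[H]$ has a good filtration (Donkin, Koppinen).
\item[(d)] A finite dimensional $H_\kappa$-module has a finite right resolution by modules with good filtrations ([FP86]).
\end{itemize}

\begin{defn}
An $H$-module $M$ is \emph{good} if it is flat over $\OO$ and $\HH^i(H,M\otimes\nabla(\lambda))=0$ for all $i>0$ and all dominant $\lambda$.
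\end{defn}

The module $\OO$ is good. Direct summands, extensions and filtered colimits of good modules are good.

\begin{lemma}\label{good}
\begin{itemize}
\item[(1)] If $M$ is good, then so are $M\otimes\nabla(\lambda)$ and $M\otimes\OO[Hg]$, for every $g\in G(\OO)$.
\item[(2)] For every finite dimensional $H_\kappa$-module $V$, there is an integer $c$ such that $\HH^i(H_\kappa,M\otimes V)=0$ for all $i>c$ and all good $M$.
\end{itemize}
\end{lemma}
\begin{proof}
The first module in (1) is good by (b). The $H$-module $\OO[Hg]$ is the restriction of $\OO[H]$ along $H\to H\times H$, $h\mapsto(h,ghg^{-1})$. The twist of an induced module by an automorphism of $H$ is an induced module. So, by (c), $\OO[Hg]$ has an exhaustive filtration with graded pieces of the form $\nabla(\lambda)\otimes\nabla(\lambda')$. This proves (1).

If $M$ is good, then $M\otimes\nabla(\lambda)\otimes\kappa$ has no higher cohomology, by the long exact sequence for multiplication by $\varpi$. Now (2) follows from (d).
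\end{proof}

We also need the following theorem of Seshadri ([Se77, Theorems 2 and 3]).

\begin{thm}\label{seshadri}
Let $R$ be a complete noetherian local $\OO$-algebra, and let $C$ be a finitely generated $R$-algebra with an action of $H_R$.
\begin{itemize}
\item[(1)] $C^H$ is finitely generated over $R$, and $M^H$ is finite over $C^H$ for every finite equivariant $C$-module $M$.
\item[(2)] $\Spec C\to\Spec C^H$ is surjective, and it maps $H$-stable closed subschemes onto closed subsets.
\end{itemize}
\end{thm}

\subsection{The fibre over the unit element.}
The assumption $(*)$ enters only through the following result of Fargues--Scholze ([FS21, $\S$VIII.5.2]).

\begin{thm}\label{FS}
Assume $(*)$. In the bounded derived category of conjugation equivariant coherent sheaves on $H_\kappa$, the skyscraper sheaf $\kappa$ at the unit element lies in the subcategory generated under shifts, cones and direct summands by the objects $\kappa[H]\otimes_\kappa V$, where $V$ runs over the finite dimensional $H_\kappa$-modules.
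\end{thm}

Fix $s\geq0$. We put $S:=\OO[H^s]$ and denote by $I\subseteq S$ the ideal of the unit section. We regard $\OO=S/I$ as an $S$-module.

\begin{lemma}\label{bound}
Assume $(*)$. There is an integer $c$ such that, for every equivariant $S$-module $W$ which is good as an $H$-module, we have
$$\HH^i(H_\kappa,\,W_\kappa\Lotimes_{S_\kappa}\kappa)=0\qquad(i>c).$$
\end{lemma}
\begin{proof}
Consider the bounded complexes $K$ of finite equivariant $S_\kappa$-modules for which there is an integer $c(K)$, independent of $W$, such that $\HH^i(H_\kappa,W_\kappa\Lotimes_{S_\kappa}K)=0$ for $i>c(K)$. This class is closed under shifts, cones and direct summands. It contains every $S_\kappa\otimes_\kappa V$ by Lemma \ref{good} (2). Applying Theorem \ref{FS} to each factor of $H^s$, we see that it contains $\kappa$.
\end{proof}

\begin{thm}\label{fibre}
Assume $(*)$. Let $B$ be a commutative $\OO$-algebra with an action of $H$ which is good as an $H$-module, and let $S\to B$ be an equivariant homomorphism. Assume that $\Tor_i^S(B,\OO)=0$ for $i>0$ and that $A:=B/IB$ is flat over $\OO$. Then $A$ is good, and the sequence
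$$(B\otimes I)^H\longrightarrow B^H\longrightarrow A^H\longrightarrow0$$
is exact, where the first map is given by multiplication.
\end{thm}
\begin{proof}
We define equivariant $S$-modules $Z_j$ by $Z_0:=\OO$ and by the exact sequences
$$0\to Z_{j+1}\to S\otimes Z_j\to Z_j\to0,$$
where $S$ acts on the first factor of $S\otimes Z_j$. Thus $Z_1=I$. As a sequence of $H$-modules, this is split by $z\mapsto1\otimes z$. So the $H$-module $Z_j$ is a direct summand of $S^{\otimes j}$, and $B\otimes Z_j$ is good by Lemma \ref{good} (1).

Put $N_j:=B\otimes_SZ_j$. Since $S\otimes Z_j$ is flat over $S$, we have $\Tor_i^S(B,Z_j)=\Tor^S_{i+j}(B,\OO)=0$ for $i>0$. We obtain exact sequences
\begin{equation}\label{syz}
0\to N_{j+1}\to B\otimes Z_j\to N_j\to0.
\end{equation}
As $N_0=A$, all the $N_j$ are flat over $\OO$.

We first bound the cohomology of $N_j$ uniformly in $j$. The diagonal of $H^s\times H^s$ is the fibre over the unit of the flat equivariant morphism $(x,y)\mapsto x^{-1}y$. Through this morphism, we regard the $S\otimes S$-module $W:=B\otimes Z_j\otimes\nabla(\lambda)$ as an $S$-module. It is good, and
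$$W_\kappa\Lotimes_{S_\kappa}\kappa\simeq(B_\kappa\Lotimes_{S_\kappa}Z_{j,\kappa})\otimes\nabla(\lambda)\simeq N_j\otimes\nabla(\lambda)\otimes\kappa.$$
By Lemma \ref{bound}, the last module has no cohomology in degrees $>c$. Hence $\varpi$ is injective on $\HH^i(H,N_j\otimes\nabla(\lambda))$ for $i>c+1$. For $i>0$ this group is $\varpi$-power torsion, since the generic fibre of $H$ is linearly reductive. So it vanishes for all $i$ beyond a bound which does not depend on $j$.

On the other hand, (\ref{syz}) gives isomorphisms
$$\HH^i(H,N_j\otimes\nabla(\lambda))\simeq\HH^{i+1}(H,N_{j+1}\otimes\nabla(\lambda))\qquad(i>0).$$
Iterating them, we find that every $N_j$ is good. In particular, (\ref{syz}) stays exact after taking invariants. The cases $j=0$ and $j=1$ give the required sequence.
\end{proof}

\section{The scheme of representations.}

In this section we do not assume $(*)$. We fix a continuous representation $\bar\rho:\Gamma\to G(k)$.

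\subsection{A presentation of $\Gamma$ at $p$.}
The group $\Gamma$ is topologically finitely generated ([NSW08, Theorem 7.4.1]). We fix generators $\gamma_1,\dots,\gamma_m$. Let $\Phi$ be the free profinite group on $e_1,\dots,e_m$, let $\pi:\Phi\to\Gamma$ be the surjection $e_i\mapsto\gamma_i$, and let $N$ be its kernel. We put
$$s:=m-1-[F:\Qp].$$
The following is the $p$-part of the usual cohomological count of relations (cf.\ [Lu01]).

\begin{lemma}\label{pres}
We have $s\geq 0$. There are $r_1,\dots,r_s\in N$ such that, if $N'$ is the closed normal subgroup of $\Phi$ which they generate, then $N/N'$ has no non-trivial pro-$p$ quotient.
\end{lemma}
\begin{proof}
Let $M$ be the maximal elementary abelian pro-$p$ quotient of $N$. It is a profinite $\mathbb{F}_p[[\Gamma]]$-module. For a finite simple $\mathbb{F}_p[[\Gamma]]$-module $V$, we have the exact sequence
$$0\to\HH^1(\Gamma,V)\to\HH^1(\Phi,V)\to\Hom_\Gamma(M,V)\to\HH^2(\Gamma,V)\to0.$$
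Moreover $\dim\HH^1(\Phi,V)=(m-1)\dim V+\dim V^\Gamma$. Tate's formula
$$\sum_{i=0}^2(-1)^i\dim\HH^i(\Gamma,V)=-[F:\Qp]\dim V$$
then gives $\dim\Hom_\Gamma(M,V)=s\dim V$. So $s\geq0$, and each simple module has the same finite multiplicity in the cosocles of $M$ and of $\mathbb{F}_p[[\Gamma]]^s$. By the topological Nakayama lemma, $M$ is generated by $s$ elements. Let $r_1,\dots,r_s$ be lifts of them. Then $N'$ surjects onto $M$, so $N/N'$ has no quotient of order $p$.
\end{proof}

\subsection{The universal representation.}
We choose lifts $g_i\in G(\OO)$ of $\bar\rho(\gamma_i)$ and put $B_0:=\OO[Hg_1\times\cdots\times Hg_m]$, a direct factor of $\OO[G^m]$. Let $(\Lambda,\mm)$ be the completion of $B_0^H$ at the point defined by $(\bar\rho(\gamma_i))_i$. It is noetherian and flat over $B_0^H$, by Theorem \ref{seshadri}. We put
$$B:=B_0\otimes_{B_0^H}\Lambda.$$
Then $B$ is a finitely generated $\Lambda$-algebra and $B^H=\Lambda$. The $H$-module $B_0$ is good by Lemma \ref{good}. By Lazard's theorem, $B$ is a filtered colimit of finite sums of copies of $B_0$, so $B$ is good.

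Let $Y$ be the set of closed points of $\Spec B/\mm B$. Their residue fields are finite. Theorem \ref{seshadri} (2) gives the following.

\begin{lemma}\label{support}
Every non-empty $H$-stable closed subscheme of $\Spec B$ meets $Y$. In particular, a finite equivariant $B$-module is zero if its localizations at all points of $Y$ are zero.
\end{lemma}

We have a tautological homomorphism from the discrete free group on $e_1,\dots,e_m$ to $G(B)$. In order to impose the relations $r_j$, we extend it to $\Phi$. Fix a closed embedding $G\subseteq\mathrm{SL}(V)$ over $\OO$, and put $\mathcal{M}:=(B\otimes\End V)^H$. This is a finite $\Lambda$-algebra by Theorem \ref{seshadri}, hence a profinite ring. The tautological homomorphism has values in $\mathcal{M}^\times$, so it extends to a continuous homomorphism $\rho:\Phi\to\mathcal{M}^\times$.

\begin{lemma}\label{univ}
\begin{itemize}
\item[(1)] For every $w\in\Phi$, the element $\rho(w)$ is an $H$-equivariant morphism $\Spec B\to G$.
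\item[(2)] For $f\in\OO[G^n]^H$, the map $\Phi^n\to\Lambda$, $(w_i)\mapsto f(\rho(w_1),\dots,\rho(w_n))$, is continuous.
\item[(3)] The image under $\rho$ of $\ker(\bar\rho\circ\pi)$ is a pro-$p$ subgroup of $H(B)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f$ be a polynomial function on $(\End V)^n$. Let $Q\subseteq B$ be the finite $\Lambda$-module spanned by the monomials of degree $\leq\deg f$ in the matrix entries of a finite set of generators of the module $\mathcal{M}$. Then $f$ maps $\mathcal{M}^n$ to $Q$, and it maps tuples which are congruent modulo $\mm^j\mathcal{M}$ to elements which are congruent modulo $\mm^jQ$. So $f:\mathcal{M}^n\to Q$ is continuous. Applied to the equations of $G$ in $\End V$, this gives (1), because words are dense in $\Phi$. If $f$ restricts to an invariant function on $G^n$, its values on $\rho(\Phi)^n$ lie in $B^H=\Lambda\subseteq Q$, and (2) follows from the Artin--Rees lemma.

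Let $w\in\ker(\bar\rho\circ\pi)$. By (2) and density, $f(\rho(w))\equiv f(1)\pmod\mm$ for every $f\in\OO[G]^H$. If $f$ is the characteristic function of $H$, then $f(\rho(w))$ is an idempotent of the local ring $\Lambda$, so it is $1$ and $\rho(w)\in H(B)$. Taking for $f$ the coefficients of the characteristic polynomial on $V$, we get $(\rho(w)-1)^{\mathrm{rank}\,V}\in\mm\mathcal{M}$ from the Cayley--Hamilton theorem. So $\rho(w)$ has $p$-power order in each $(\mathcal{M}/\mm^j\mathcal{M})^\times$. This proves (3).
\end{proof}

\begin{defn}
The morphism $(\rho(r_1),\dots,\rho(r_s)):\Spec B\to H^s$ defines an equivariant homomorphism $S\to B$. We put $A:=B/IB$.
\end{defn}

The kernel of $\Phi\to G(A)$ is closed, because the kernel of $\mathcal{M}\to A\otimes\End V$ is a $\Lambda$-submodule. So it contains $N'$. By Lemma \ref{univ} (3), the image of $N$ in $G(A)$ is a pro-$p$ quotient of $N/N'$, hence trivial. We obtain a representation
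$$\rho_A:\Gamma\to G(A).$$

\subsection{Local structure.}
We use the following theorem of Pa\v{s}k\=unas--Quast ([PQ24, Theorems 1.1--1.3]).

\begin{thm}\label{PQ}
The framed deformation ring $R^\square$ of any continuous representation $\Gamma\to G(k)$ is reduced and flat over $\OO$ of relative dimension $d([F:\Qp]+1)$, and $R^\square[1/p]$ is normal. If $H$ is semisimple and satisfies $(*)$, then $R^\square$ and $R^\square/\varpi$ are normal.
\end{thm}

The last assertion is proved there for sufficiently large $\OO$, and it descends by faithful flatness.

\begin{prop}\label{ci}
\begin{itemize}
\item[(1)] $\Tor_i^S(B,\OO)=0$ for $i>0$, and $A$ is flat over $\OO$.
\item[(2)] $A$ is reduced and $A[1/p]$ is normal. If $H$ is semisimple and satisfies $(*)$, then $A$ and $A/\varpi$ are normal.
\end{itemize}
\end{prop}
\begin{proof}
Let $y\in Y\cap\Spec A$, and let $\OO_y$ be the unramified extension of $\OO$ with residue field $k(y)$. The rings $B$ and $B_0$ have the same completion at $y$. It is a power series ring over $\OO_y$ in $md$ variables. The specialization of $\rho$ to any Artinian quotient of it is continuous, so this completion is the framed deformation ring of the representation $\rho_y:\Phi\to G(k(y))$. A lift of $\rho_y$ comes from $A$ if and only if it factors through $\Gamma$, as we have just seen. So the completion $\widehat{A}_y$ is the framed deformation ring of $\rho_y:\Gamma\to G(k(y))$. By Theorem \ref{PQ},
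$$\dim A_y/\varpi=d([F:\Qp]+1)=md-sd.$$
Near the unit element, $I$ is generated by a regular sequence of length $sd$. By the equality above, the image of this sequence together with $\varpi$ is part of a system of parameters of the regular local ring $B_y$, hence a regular sequence. So the modules $\Tor_i^S(B,\OO)$ for $i>0$, and the $\varpi$-torsion of $A$, vanish at $y$. They also vanish outside $\Spec A$. Now (1) follows from Lemma \ref{support}.

The ring $A$ is excellent and $H$ is smooth. So the non-reduced locus of $A$, the closure of the non-normal locus of $A[1/p]$, and the non-normal loci of $A$ and $A/\varpi$ are closed and $H$-stable. Under the respective assumptions they miss $Y$, by Theorem \ref{PQ} and the faithful flatness of $A_y\to\widehat{A}_y$. So they are empty.
\end{proof}

\section{Deformations of pseudocharacters.}

\subsection{Comparison with the ring of invariants.}

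\begin{defn}
Let $C$ be an $\OO$-algebra. A \emph{$G$-pseudocharacter} of $\Gamma$ over $C$ is a sequence of $\OO$-algebra homomorphisms $\Theta_n:\OO[G^n]^H\to\mathrm{Map}(\Gamma^n,C)$, $n\geq1$, such that
\begin{equation}\label{word}
\Theta_n(f\circ w)(\delta)=\Theta_l(f)(w(\delta))
\end{equation}
for every $l$-tuple $w$ of words in $n$ letters, every $f\in\OO[G^l]^H$ and every $\delta\in\Gamma^n$. If $C$ is a topological ring, $\Theta$ is \emph{continuous} if all the functions $\Theta_n(f)$ are continuous.
\end{defn}

\begin{rem}
One often requires (\ref{word}) only for non-empty words without inverses. This is equivalent. Indeed, for $f'(g,a,b):=f(g,a^{-1}b)$ we have $f'(g,a,a^2)=f(g,a)$ and $f'(g,a,a)=f(g,1)$, and evaluation at $a=1$ gives (\ref{word}) for the empty word. For $f''(g,a,b):=f(g,a,a^{-1}b)$ we have $f(g,a,b)=f''(g,a,ab)$, which then gives it for inverses.
\end{rem}

A representation $\sigma$ defines a pseudocharacter by $\Theta_n(f)(\delta):=f(\sigma(\delta))$. By [Qu23], the functor of continuous deformations of the pseudocharacter of $\bar\rho$ is pro-represented by a complete noetherian local $\OO$-algebra $\Rps$. Let $\Theta^u$ be the universal deformation.

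By Lemma \ref{univ} (2), the pseudocharacter of $\rho_A$ is a continuous deformation with values in the image of $\Lambda\to A^H$. This defines $\nu:\Rps\to A^H$. The map $f\mapsto\Theta^u_m(f)(\gamma_1,\dots,\gamma_m)$ extends to a local homomorphism $\alpha:\Lambda\to\Rps$, and $\nu\circ\alpha$ is the natural map $B^H\to A^H$.

\begin{lemma}\label{alpha}
For $f\in\OO[G^n]^H$ and $w_1,\dots,w_n\in\Phi$, we have
$$\alpha\bigl(f(\rho(w_1),\dots,\rho(w_n))\bigr)=\Theta^u_n(f)(\pi(w_1),\dots,\pi(w_n)).$$
Moreover $\alpha$ is surjective.
\end{lemma}
\begin{proof}
If the $w_i$ are words in $e_1,\dots,e_m$, the formula is (\ref{word}). The general case follows by continuity. So $\Theta^u$ has values in the closed subring $\alpha(\Lambda)$. By universality, the identity map of $\Rps$ factors through this subring.
\end{proof}

\begin{rem}
The scheme $\Spec A$ is the scheme $X^{\mathrm{gen}}_{G,\bar\rho^{\mathrm{ss}}}$ of [PQ24], so it does not depend on our choices. Indeed, a point of the latter over an $\Rps$-algebra $C$ is a representation $\sigma:\Gamma\to G(C)$ with pseudocharacter $\Theta^u$ which maps $\Gamma$ continuously to a finite $\Rps$-submodule of $C\otimes\End V$. The representation $\rho_A$ is such a point. Conversely, the elements $\sigma(\gamma_i)$ and the map $\alpha$ define a homomorphism $B\to C$. It carries $\rho$ to $\sigma\circ\pi$ on words, hence on $\Phi$ by continuity. So it factors through $A$, and it is the unique $\Rps$-algebra map carrying $\rho_A$ to $\sigma$.
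\end{rem}

\begin{thm}\label{main}
Assume $(*)$. Then $\nu:\Rps\to A^H$ is an isomorphism, and $A$ is good.
\end{thm}
\begin{proof}
By Proposition \ref{ci} (1), we can apply Theorem \ref{fibre} to $S\to B$. So $A$ is good and $\nu\circ\alpha$ is surjective. Since $\alpha$ is surjective, it remains to show that $\alpha$ kills the kernel of $\nu\circ\alpha$.

This kernel is the image of $(B\otimes I)^H=(B_0\otimes I)^H\otimes_{B_0^H}\Lambda$. Let $f\in(B_0\otimes I)^H$. Extending it by zero, we regard it as an element of $\OO[G^{m+s}]^H$ which vanishes when the last $s$ arguments are $1$. Its image in $\Lambda$ is
$$f(\rho(e_1),\dots,\rho(e_m),\rho(r_1),\dots,\rho(r_s)).$$
By Lemma \ref{alpha} and (\ref{word}), $\alpha$ sends this element to
$$\Theta^u_{m+s}(f)(\gamma_1,\dots,\gamma_m,1,\dots,1)=\Theta^u_m\bigl(f(-,1,\dots,1)\bigr)(\gamma_1,\dots,\gamma_m)=0.$$
This proves the theorem.
\end{proof}

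\begin{corollary}\label{cor}
Assume $(*)$.
\begin{itemize}
\item[(1)] $\Rps$ is reduced and flat over $\OO$, and $\Rps[1/p]$ is normal.
\item[(2)] If $H$ is semisimple, then $\Rps$ and $\Rps/\varpi$ are normal domains.
\item[(3)] An element of $\Rps$ is zero if it vanishes at every point which comes from a continuous representation $\Gamma\to G(\bar{\mathbb{Q}}_p)$.
\end{itemize}
\end{corollary}
\begin{proof}
The invariants of a noetherian normal ring under the connected group $H$ form a normal ring. So (1) follows from Theorem \ref{main} and Proposition \ref{ci}. Since $\HH^1(H,A)=0$, we have $\Rps/\varpi=(A/\varpi)^H$. A normal local ring is a domain, so (2) follows in the same way.

By (1), $\Rps$ embeds in the reduced Jacobson ring $\Rps[1/p]$. By Theorem \ref{seshadri} (2), every maximal ideal of this ring lifts to a point of $\Spec A$ with residue field finite over $\Qp$. The specialization of $\rho_A$ at such a point is continuous, as $\mathcal{M}$ is finite over $\Lambda$. This gives (3).
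\end{proof}

\subsection{The remaining groups.}
We first show that the vanishing of cohomology does not need $(*)$.

\begin{prop}\label{always}
Let $G=H\rtimes\Delta$ with $\Delta$ a finite group. Then $\HH^i(H,A)=0$ for $i>0$, and $A^H\otimes C=(A\otimes C)^H$ for every $\OO$-algebra $C$.
\end{prop}
\begin{proof}
The second assertion follows from the first and the flatness of $A$, by the universal coefficient theorem. Let $\tilde H$ be the product of the maximal central torus of $H$ and the simply connected cover of $H^{\mathrm{der}}$. It satisfies $(*)$, and $\tilde H\to H$ is a $\Delta$-equivariant central isogeny with diagonalizable kernel $\mu$. So $\HH^i(H,A)=\HH^i(\tilde H,A)$.

Write $Hg_i=H\delta_i$ with $\delta_i\in\Delta$, and put
$$\tilde B:=\OO[\tilde H\delta_1\times\cdots\times\tilde H\delta_m]\otimes_{B_0^H}\Lambda,\qquad\tilde S:=\OO[\tilde H^s].$$
As in $\S$3.2, $\tilde B$ is a good $\tilde H$-module. Its spectrum is a $\mu^m$-torsor over $\Spec B$, and the action of $\mu^m$ commutes with that of $\tilde H$. So $\tilde B$ is finite over $B$, and $A$ is an equivariant direct summand of $\tilde A:=\tilde B\otimes_BA$. The construction of $\rho$ applies to $\tilde B$, since it only uses the finiteness of covariants over $\Lambda$. It gives a lift $\tilde\rho:\Phi\to(\tilde H\rtimes\Delta)(\tilde B)$ of $\rho$. The elements $\tilde\rho(r_j)$ define $\tilde S\to\tilde B$, and $\tilde A=\tilde B\otimes_{\tilde S}\OO[\mu^s]$.

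We may extend $\OO$, and so assume that $\OO[\mu^s]$ has a finite filtration by ideals whose graded pieces are the structure sheaves of points $z\in\mu^s(\OO)$. For such a $z$, let $\tilde A_z$ be the quotient of $\tilde B$ defined by the equivariant equations $\tilde\rho(r_j)z_j^{-1}=1$. It is finite over $A$. So the local rings of $\tilde A_z/\varpi$ at points over $Y$ have dimension at most $md-sd$. As in the proof of Proposition \ref{ci} (1), it follows that these equations satisfy the assumptions of Theorem \ref{fibre}. Hence $\tilde A_z$ is good. By the vanishing of the $\Tor$ groups, $\tilde A$ is a successive extension of modules $\tilde A_z$. So $\tilde A$ and its summand $A$ are good $\tilde H$-modules.
\end{proof}

In contrast, the comparison with pseudocharacters fails. The obstruction to lifting a representation along a central isogeny is an invariant function which pseudocharacters do not see.

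\begin{thm}\label{converse}
Assume that $G=H$ is connected and does not satisfy $(*)$. Then there is a field $F$ such that $\nu$ is not surjective for the trivial representation $\bar\rho$.
\end{thm}
\begin{proof}
We first construct an element $t\in A^H$. The group $X_*/Q^\vee$ has a direct summand $\ZZ/p^a$ with $a\geq1$. Let $v\in X_*$ lift a generator of it, and let $\tilde X_*\supseteq Q^\vee$ be the kernel of the projection $X_*\to\ZZ/p^a$. This lattice defines a central isogeny $\tilde H\to H$ with kernel $\mu\simeq\mu_{p^a}$.

Put $q:=p^{a+1}$ and $F:=\Qp(\mu_q)$. By Demushkin's theorem ([NSW08, Theorems 3.9.11 and 7.5.11]), the maximal pro-$p$ quotient $\Gamma(p)$ has generators $x_1,\dots,x_{2n}$ and the single relation
$$r=x_1^q\,(x_1,x_2)\cdots(x_{2n-1},x_{2n}),$$
where $(x,y)$ denotes the commutator. By Lemma \ref{univ} (3), $\rho_A$ factors through $\Gamma(p)$. The commutator map and the $p^a$-th power map of $\tilde H$ descend to morphisms $H^2\to\tilde H$ and $H\to\tilde H$. So $r$ defines an equivariant morphism $\tilde r:H^{2n}\to\tilde H$. We put
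$$t:=\tilde r(\rho_A(x_1),\dots,\rho_A(x_{2n}))\in\mu(A)\subseteq A^\times.$$
It is $H$-invariant because $\mu$ is central. Assume that $t$ lies in the image of $\nu$. By Lemmas \ref{alpha} and \ref{univ} (2), it is then a limit of elements $f(\rho_A(x_1),\dots,\rho_A(x_{2n}))$ with $f\in\OO[H^{2n}]^H$.

Next, we compare terms of order two. Let $\hh$ and $\tilde\hh$ be the Lie algebras over $k$. The commutator map $H^2\to\tilde H$ induces an equivariant bilinear map $b:\hh\times\hh\to\tilde\hh$ which lifts the bracket. Let $D$ be the quotient of $k[\hh^n\times\hh^n]$ by the equation $\sum_i[X_i,Y_i]=0$ and by all monomials of degree three. Put $C:=D[\epsilon,\eta]/(\epsilon^2,\eta^2)$, and define $u\in H(C)^{2n}$ by
$$u_{2i-1}:=1+\epsilon X_i,\qquad u_{2i}:=1+\eta Y_i.$$
The $p^a$-th power map $H\to\tilde H$ sends $u_1$ to an element which is trivial modulo $\epsilon$, and the $p$-th power of such an element is $1$. Hence
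$$\tilde r(u)=1+\epsilon\eta\sum_ib(X_i,Y_i).$$
Its image in $H(C)$ is trivial. So $u$ defines a lift of $\bar\rho$ to the finite local ring $C$, and thus a homomorphism $A\to C$ which kills a power of $\mm$. By our assumption, there is $f\in\OO[H^{2n}]^H$ such that $f(u)$ is the image of $t$ in $C$.

The coefficient of $\epsilon\eta$ in $f(u)$ is given by an $H$-invariant bilinear form $P$ on $\hh^n\times\hh^n$, the mixed second derivative of $f$. The coefficient of $\epsilon\eta$ in the image of $t$ is $\tau(\sum_ib(X_i,Y_i))$, where $\tau$ is any linear form on $\tilde\hh$ extending the isomorphism $\Lie\mu_k\simeq k$ given by $\mu\subseteq\mathbb{G}_m$. These two quadratic polynomials agree in $D$. So they differ by $\ell_0(\sum_i[X_i,Y_i])$ for some linear form $\ell_0$ on $\hh$. It follows that
$$P=\ell\Bigl(\sum_ib(X_i,Y_i)\Bigr)$$
for a linear form $\ell$ on $\tilde\hh$ which is non-zero on $\Lie\mu_k$. Since $P$ is invariant, $\ell$ is $H$-invariant on the span $\mathfrak{d}$ of the image of $b$.

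Finally, we show that $\ell$ vanishes on $\Lie\mu_k$, which is a contradiction. This line is the kernel of $\tilde X_*\otimes_\ZZ k\to X_*\otimes_\ZZ k$, so it is spanned by the class of $p^av$. Write $p^av=\sum_\beta c_\beta\beta^\vee$, where $\beta$ runs over the simple roots, and let $h_\beta\in\tilde\hh$ be the class of $\beta^\vee$. It suffices to show that $c_\beta\ell(h_\beta)=0$ for each $\beta$. Let $X^*$ be the character lattice of the maximal torus of $H$.

Suppose that $\beta\notin pX^*$. Then $d\beta\ne0$ on the Lie algebra of this torus, so the root vectors $E_{\pm\beta}\in\tilde\hh$ lie in $\mathfrak{d}$. Invariance under the torus gives $\ell(E_{\pm\beta})=0$. With the usual normalization, an element of the root group of $\beta$ maps $E_{-\beta}$ to $E_{-\beta}+h_\beta-E_\beta$. So $\ell(h_\beta)=0$.

Suppose that $\beta\in pX^*$. Then $p$ divides the pairing of $\beta$ with every coroot. So $p=2$, and $\beta$ is the long simple root of a factor of type $C_l$ with $l\geq1$. All long roots of this factor lie in $2X^*$. Hence half the sum $\omega$ of its positive long roots lies in $X^*$. This $\omega$ is the fundamental weight attached to $\beta$. So $c_\beta=\langle\omega,p^av\rangle$ is divisible by $p$. This completes the proof.
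\end{proof}

\subsection{Surface groups.}
The same argument applies to discrete groups, where no completion is needed.

\begin{corollary}
Let $H$ be a split, almost simple, simply connected group over $\ZZ$. Let $\Pi$ be the fundamental group of a closed orientable surface of genus $g\geq2$, and let $A_\Pi$ be the coordinate ring of the scheme $\Hom(\Pi,H)$. Then $A_\Pi^H$ is flat over $\ZZ$, its formation commutes with every base change, and it represents the functor of $H$-pseudocharacters of $\Pi$.
\end{corollary}
\begin{proof}
Let $R$ be the ring which represents pseudocharacters of $\Pi$. As above, we have maps $\ZZ[H^{2g}]^H\to R\to A_\Pi^H$, and the first is surjective. We must show that the second is bijective, that $A_\Pi$ is flat, and that $\HH^1(H,A_\Pi)=0$. Each of these can be checked after tensoring with $\OO=\ZZ_p$ for every $p$.

The scheme $\Hom(\Pi,H)$ is the fibre over $1$ of the product of commutators $H^{2g}\to H$. By Liebeck--Shalev ([LS05]), it has dimension $(2g-1)d$ over every algebraically closed field. So this morphism of smooth schemes is flat along that fibre, and Theorem \ref{fibre} applies with $B=\OO[H^{2g}]$ and $s=1$. We conclude as in the proof of Theorem \ref{main}.
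\end{proof}

\begin{thebibliography}{NSW08}

\bibitem[BIP23]{BIP} G.~B\"ockle, A.~Iyengar, V.~Pa\v{s}k\=unas, On local Galois deformation rings, Forum Math. Pi 11 (2023).

\bibitem[Ch14]{Ch} G.~Chenevier, The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings, in: Automorphic forms and Galois representations, Vol.~1, Cambridge Univ. Press, 2014.

\bibitem[EM23]{EM} K.~Emerson, S.~Morel, Comparison of different definitions of pseudocharacters, preprint, 2023.

\bibitem[FS21]{FS} L.~Fargues, P.~Scholze, Geometrization of the local Langlands correspondence, arXiv:2102.13459, revised version.

\bibitem[FP86]{FP} E.~Friedlander, B.~Parshall, Cohomology of Lie algebras and algebraic groups, Amer. J. Math. 108 (1986).

\bibitem[Ja03]{Ja} J.~C.~Jantzen, Representations of algebraic groups, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[La18]{La} V.~Lafforgue, Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale, J. Amer. Math. Soc. 31 (2018).

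\bibitem[LS05]{LS} M.~Liebeck, A.~Shalev, Fuchsian groups, finite simple groups and representation varieties, Invent. Math. 159 (2005).

\bibitem[Lu01]{Lu} A.~Lubotzky, Pro-finite presentations, J. Algebra 242 (2001).

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, Cohomology of number fields, 2nd ed., Springer, 2008.

\bibitem[PQ24]{PQ} V.~Pa\v{s}k\=unas, J.~Quast, On local Galois deformation rings: generalised reductive groups, arXiv:2404.14622.

\bibitem[PT21]{PT} V.~Pa\v{s}k\=unas, S.-N.~Tung, Finiteness properties of the category of mod $p$ representations of $\mathrm{GL}_2(\Qp)$, Forum Math. Sigma 9 (2021).

\bibitem[Qu23]{Qu} J.~Quast, Deformations of $G$-valued pseudocharacters, arXiv:2310.14886.

\bibitem[Se77]{Se} C.~S.~Seshadri, Geometric reductivity over arbitrary base, Adv. Math. 26 (1977).

\bibitem[WE18]{WE} C.~Wang-Erickson, Algebraic families of Galois representations and potentially semi-stable pseudodeformation rings, Math. Ann. 371 (2018).

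\end{thebibliography}

\end{document}
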